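\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{observation}{Observation}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{problem}{Problem}[section]

\begin{document}

\title{Directed paths: from Ramsey to the harmonic series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
  Loh used the Triangle Removal Lemma to show that a transitive tournament
  on $N$ vertices, with its edges colored in three colors, always has a
  directed path of length $\Omega(\sqrt{N} \cdot e^{\log^* N})$ on which
  some color is absent.  We give a one-page proof from first principles,
  which yields the larger bound $\frac13 \sqrt{N} (\log N)^{1/4}$.  It
  consists of a single double count, whose only tool is the Cauchy-Schwarz
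  inequality.  The same count gives an upper bound of $4n^2/\sqrt{\log n}$
  in Stein's tripod packing problem.
\end{abstract}

\section{Introduction}

One of the first results of Ramsey theory is the theorem of Erd\H{o}s and
Szekeres \cite{ErdSze} on monotone subsequences.  Its best-known proof, due
to Seidenberg \cite{Sei}, labels each term with the lengths of the longest
increasing and decreasing subsequences that end there, and notes that no
label is repeated.  The proof applies equally to the transitive tournament
$T_N$, whose vertices are $1, \ldots, N$ and whose edges point from smaller
to larger vertices.  There it shows that two colors on the edges force a
monochromatic directed path on at least $\sqrt{N}$ vertices.  Loh \cite{Loh}
asked what happens when there are three colors, and the path may use two of
them.

\begin{problem}
  \label{prb:path}
  Call a directed path in a 3-edge-colored tournament
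  \textbf{1-color-avoiding} if its edges use at most two colors.  Let $f(N)$
  be the minimum, over all 3-edge-colorings of $T_N$, of the largest number
  of vertices on such a path.  How quickly does $f(N)$ grow?
\end{problem}

The two-color result gives $f(N) \geq \sqrt{N}$, and a lexicographic product
gives $f(N) \leq N^{2/3}$ for cubes $N$.  The main theorem of \cite{Loh}
states that the lower bound can be improved by an unbounded factor:
\begin{equation}
  \label{eq:loh}
  f(N) = \Omega\big(\sqrt{N} \cdot e^{\log^* N}\big),
\end{equation}
where $\log^*$ denotes the iterated logarithm.  Loh's proof reduces the
question to the induced matching problem of Ruzsa and Szemer\'edi
\cite{RuzSze}, and then applies Fox's bound \cite{Fox} for the Triangle
Removal Lemma.

Gowers and Long \cite{GowLon} later proved that $f(N) = \Omega(N^{1/2 +
\epsilon})$ for a very small constant $\epsilon > 0$, which is the strongest
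bound known.  Their proof is an induction whose base case is Loh's theorem,
so it too depends on the removal lemma.  Recently, Cao \cite{Cao} obtained a
bound of the form $\sqrt{N} \cdot e^{c \log^* N}$ through a problem of
Szab\'o and Tardos, using Dilworth's theorem and the removal lemma for $K_4$.
For colorings without rainbow triangles, Wagner \cite{Wag} reached the
exponent $2/3$; see also \cite{FoxSudWig, TidWanYan} for related work.

We show that \eqref{eq:loh} needs no removal or regularity lemma.  Throughout,
$\log$ is the natural logarithm, and $[n] = \{1, \ldots, n\}$.

\begin{theorem}
  \label{thm:path}
  For all $N \geq 2$, we have $f(N) \geq \frac13 \sqrt{N} (\log N)^{1/4}$.
\end{theorem}

Since $\log^* N = o(\log \log N)$, the factor $(\log N)^{1/4}$ eventually
exceeds $e^{C \log^* N}$ for every constant $C$.  Theorem \ref{thm:path}
therefore contains \eqref{eq:loh} at full strength.  We deduce it from a
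statement about triples, for which we borrow a term from Tidor, Wang, and
Yang \cite{TidWanYan}.

\begin{definition}
  A set $S \subseteq [n]^3$ is \textbf{slice-increasing} if, whenever two
  distinct triples of $S$ agree in one coordinate, one of them is strictly
  larger than the other in both of the remaining coordinates.
\end{definition}

\begin{theorem}
  \label{thm:triples}
  For $n \geq 2$, every slice-increasing set $S \subseteq [n]^3$ satisfies
  $|S| \leq 4n^2 / \sqrt{\log n}$.
\end{theorem}

These sets are called \emph{2-comparable}\/ in \cite{GowLon}, and finding the
largest one is equivalent to Stein's tripod packing problem (see
\cite{AroDujMorOomSil}).  Tiskin \cite{Tis} proved that they have size
$o(n^2)$.  The power saving of Gowers and Long does not extend to them, and to
our knowledge the best previous upper bound was the $n^2 / e^{\Omega(\log^*
n)}$ supplied by the removal lemma \cite{AroDujMorOomSil, GowLon, Loh}.

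Two ingredients of our proof are borrowed.  The passage from paths to triples
(Observation \ref{obs:triples}) is Loh's.  The device of grouping differences
by the distance between their indices, and then telescoping (Lemma
\ref{lem:lower}), appears in Lindstr\"om's bound for Sidon sets \cite{Lin}.
The gain of $\sqrt{\log n}$ from a sum over all scales also recalls
Erd\H{o}s's theorem on infinite Sidon sets (see \cite[Chapter II]{HalRot}).
The new step is Lemma \ref{lem:upper}, which takes the place of the removal
lemma.

\section{Analysis}

\subsection{Reformulation with triples}

\begin{observation}
  \label{obs:triples}
  If $f(N) = n$, then $[n]^3$ contains a slice-increasing set of size $N$.
\end{observation}

\begin{proof}
  Color $T_N$ so that no 1-color-avoiding path has more than $n$ vertices.
  Label each vertex with the triple in $[n]^3$ whose $c$-th coordinate is the
  largest number of vertices on a directed path that ends at this vertex and
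  avoids color $c$.  Suppose that $i < j$, and that the edge $ij$ has color
  $c$.  This edge extends any path which ends at $i$ and avoids one of the
  other two colors.  So the label of $j$ is strictly larger than that of $i$
  in both coordinates other than the $c$-th.  Hence the $N$ labels are
  distinct, and they form a slice-increasing set.
\end{proof}

\subsection{Chords and corners}

Fix a nonempty slice-increasing set $S \subseteq [n]^3$, and let $N = |S|$.
Note that any two coordinates of a triple in $S$ determine the third.  A
\emph{chord}\/ is a pair of distinct triples of $S$ with the same first
coordinate.  Since $S$ is slice-increasing, every chord can be written
uniquely as
\begin{displaymath}
  (x, \, y, \, z - v), \quad (x, \, y + u, \, z), \qquad \text{with } u, v \geq 1.
\end{displaymath}
We call $(y, z) \in [n]^2$ its \emph{corner}, $u + v$ its \emph{length}, and
$1/(u+v)$ its \emph{weight}.  Let $W$ be the total weight of all chords.  We
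estimate $W$ in two ways.  The first rests on the fact that if many chords
share a corner, then all of them are long.

\begin{lemma}
  \label{lem:upper}
  $W \leq n^2$.
\end{lemma}

\begin{proof}
  There are $n^2$ possible corners, so it is enough to show that the chords
  with a given corner $(y, z)$ have total weight at most 1.  List them as
  \begin{displaymath}
    (x_i, \, y, \, z - v_i), \quad (x_i, \, y + u_i, \, z), \qquad i = 1, \ldots, m.
  \end{displaymath}
  The values $x_i, y, z$ determine both triples, so the $x_i$ are distinct,
  and we may assume that $x_1 < \cdots < x_m$.  The triples on the left share
  their second coordinate, so their third coordinates increase with $i$.  The
  triples on the right share their third coordinate, so their second
  coordinates increase with $i$.  That is,
  \begin{displaymath}
    v_1 > \cdots > v_m \geq 1
    \qquad \text{and} \qquad
    1 \leq u_1 < \cdots < u_m .
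  \end{displaymath}
  Thus $u_i \geq i$ and $v_i \geq m + 1 - i$, and each of these $m$ chords has
  weight at most $1/(m+1)$.
\end{proof}

\begin{lemma}
  \label{lem:lower}
  $\displaystyle W \geq \frac{N^2}{8n^2} \log \frac{N}{2n}$.
\end{lemma}

\begin{proof}
  For each $x \in [n]$, list the triples of $S$ with first coordinate $x$ as
  $p_1, \ldots, p_{m_x}$, so that the other two coordinates both increase
  along the list.  Say that the chord $p_i p_{i+d}$ has \emph{span} $d$.

  Fix an integer $d$ with $1 \leq d \leq N/(2n)$.  The number of chords of
  span $d$ is at least $\sum_x (m_x - d) = N - dn \geq N/2$.  For a fixed $x$
  and a fixed residue of $i$ modulo $d$, the chords $p_i p_{i+d}$ are joined
  end to end, so their lengths telescope to a sum of less than $2n$.  There
  are $dn$ choices of $x$ and the residue, so the chords of span $d$ have
  total length at most $2dn^2$.  By the Cauchy-Schwarz inequality, $k$
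  positive numbers with sum $L$ have reciprocals summing to at least $k^2/L$.
  The chords of span $d$ therefore have total weight at least
  \begin{displaymath}
    \frac{(N/2)^2}{2dn^2} = \frac{N^2}{8n^2} \cdot \frac{1}{d} .
  \end{displaymath}
  Now sum over $d$, using $\sum_{1 \leq d \leq t} 1/d \geq \log t$, which
  holds for all real $t > 0$.
\end{proof}

Both theorems follow by comparing the two estimates.

\begin{proof}[Proof of Theorem \ref{thm:triples}]
  Let $N = |S|$.  If $N \leq 2n^{3/2}$, then we are done, because $\log n \leq
  n$.  Otherwise $N/(2n) > \sqrt{n}$, and Lemmas \ref{lem:upper} and
  \ref{lem:lower} give
  \begin{displaymath}
    \frac{N^2 \log n}{16 n^2} \leq W \leq n^2 ,
  \end{displaymath}
  which rearranges to $N \leq 4n^2 / \sqrt{\log n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:path}]
  Let $n = f(N)$.  Observation \ref{obs:triples} provides a slice-increasing
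  subset of $[n]^3$ of size $N$.  Its triples are determined by their first
  two coordinates, so $N \leq n^2$.  In particular, $n \geq 2$ and $\log n
  \geq \frac12 \log N$.  Theorem \ref{thm:triples} now gives
  \begin{displaymath}
    n^4 \geq \frac{N^2 \log n}{16} \geq \frac{N^2 \log N}{32} ,
  \end{displaymath}
  and the result follows because $32 < 3^4$.
\end{proof}

\section{Concluding remarks}

Our proof says nothing about the Ruzsa-Szemer\'edi problem itself.  It makes
essential use of the linear order on each coordinate, which is the information
lost when one retains only the induced matchings.

For Problem \ref{prb:path}, Theorem \ref{thm:path} is weaker than the bound of
Gowers and Long, but it can also serve as the start of their induction.  For
the base case, they invoke Loh's theorem to find an integer $k$ such that their
sequences in $[k]^3$, which are slice-increasing, have at most $\delta k^2$
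terms, where $\delta$ is a small absolute constant.  By Theorem
\ref{thm:triples}, any $k \geq e^{16/\delta^2}$ has this property.

Two questions remain.  The first is Loh's original one, of whether $f(N) \geq
N^{2/3}$.  The second is whether slice-increasing sets in $[n]^3$ have size
$O(n^{2-\epsilon})$ for some $\epsilon > 0$.  The largest examples we know of,
constructed in \cite{GowLon}, have size about $n^{1.546}$.

\end{document}
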